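\documentclass{amsart}
\usepackage{tikz}
\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cd}[1]{\,\tikz[baseline=1mm,x=5mm,y=7mm]{#1}\,}
\newcommand{\strand}[2]{\draw[->,thick](#1,0)node[below]{$\scriptstyle#2$}--(#1,1);}
\newcommand{\chord}[2]{\draw[densely dotted,thick](#1,.5)--(#2,.5);}
\newcommand{\ring}[2]{\draw[thick](#1,.5)circle[radius=2.5mm];
  \node[below]at(#1,0){$\scriptstyle#2$};}
\newcommand{\swap}{\draw[->,thick](0,0)node[below]{$\scriptstyle i$}--(1,1);
  \draw[->,thick](1,0)node[below]{$\scriptstyle i$}--(0,1);}
\newcommand{\three}[1]{\cd{\strand{0}{i}\strand{1}{j}\strand{2}{k}#1}}

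\begin{document}
\title[Elastic collisions and the Conway weight system]
{Elastic collisions and the weight system of \\
the multivariable Conway potential function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof, using no skein relation, of H.~Murakami's theorem that
five axioms compute the weight system of the Conway potential function.
Chords act as elastic collisions, and the one difficult axiom comes from a
linear relation between three reflections of a plane.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{HM} H.~Murakami proved that the coefficients of the Conway potential
function \cite{Conway,Hartley} are Vassiliev invariants, that their weight
system $W_n$ satisfies five axioms, and that these axioms compute it.
For one variable $W_n$ is, up to normalisation, the weight system studied by
D.~Bar-Natan and S.~Garoufalidis \cite{BG}.
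For several variables the main difficulty is a five-term relation on three
strands.

The original proof of this relation quotes a seven-term skein relation, which
J.~Murakami \cite{JM} had obtained from a state model, and expands its
coefficients to the third order.
B.~Jiang \cite{Jiang} later found simpler skein axioms; his relation on three
strands is proved from a table of $120$ minors.
In another direction, J.~Archibald \cite{A1} expressed $W_n$ as a determinant.
She checked local relations by comparing lists of minors, by hand for two
strands and by computer in larger cases.
She and Bar-Natan \cite{A2,BN} developed this into a tangle invariant and a
program for verifying such relations, one of H.~Murakami's among them.

In this paper we prove the whole theorem directly from R.~Hartley's definition
of the potential function, which is all that we quote.
We regard the variables as masses and a chord as an elastic collision.
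Four of the axioms can then be read off at once.
For the fifth, we observe that the collisions among three particles act as
reflections on the plane of zero momentum, and that a weighted sum of these
three reflections vanishes.
This replaces both the skein relations and the lists of minors.

Several ingredients are borrowed.
The formula in Lemma~\ref{lem:limit} is Archibald's in other coordinates.
The idea of merging the two resolutions of a double point into one determinant
is from \cite{HM}, and so is the reduction used in Theorem~\ref{thm:main}.
That a collision is a reflection is classical in the theory of billiards
\cite{Tab}.
Our contribution is to read the determinant in this way and to deduce the
axioms from that reading.

\section{Preliminaries}
This section recalls Hartley's formula and fixes some notation for
determinants.
Links and chord diagrams are nonempty and oriented, and each component carries
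a label in $\{1,\dots,n\}$.
Labels may be repeated.

Take a connected diagram of a link $L$ in which every component has an
underpass.
Denote its crossings by $c_1,\dots,c_m$, the arc which starts at $c_p$ by
$x_p$, and the label of the overpass at $c_p$ by $o(p)$.
Suppose that at $c_p$ the upper arc is $x_q$, with label $i$, and the incoming
lower arc is $x_r$, with label $j$.
The $p$-th row of the Fox matrix is the linear form
\begin{equation}\label{eq:fox}
  t_ix_p+(1-t_j)x_q-x_r
  \qquad\text{or}\qquad
  x_p+(t_j-1)x_q-t_ix_r,
\end{equation}
the first if the sign $\varepsilon_p$ of $c_p$ is $+1$ and the second if it is
$-1$.
Let $M$ be this matrix without its first row and column, and let $t_*$ be the
variable of $x_1$.
The Conway potential function is the link invariant
\begin{equation}\label{eq:hartley}
  \nabla_n(L;t_1,\dots,t_n)=\frac{U\det M}{t_*-1}\prod_{p=2}^{m}t_{o(p)}^{-1/2}.
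\end{equation}
This is \cite[(2.3), (2.4)]{Hartley} in the variables of \cite{HM}.
Here $U=t_{o(1)}^{-1/2}w^{-1}\prod_gt_g^{\kappa_g/2}$, where $\kappa_g$ is the
total rotation number of the components labelled $g$, and $w$ is the
abelianised word of a path from the unbounded region to the right side of
$c_1$.
We only need to know that $U$ is a product of powers of the $t_g$ which is not
affected by crossing changes at $c_2,\dots,c_m$.

The function $\nabla_n(L)$ is a Laurent polynomial in the $t_g^{1/2}$, divided
by $t_*^{1/2}-t_*^{-1/2}$ if $L$ is a knot.
It extends to singular links by the rule that a double point is its positive
resolution minus its negative resolution.
We expand
\begin{equation}\label{eq:expansion}
  \nabla_n(L;e^{sh_1},\dots,e^{sh_n})=\sum_{p\ge-1}\nabla_n^{(p)}(L)\,s^p,
\end{equation}
where $\nabla_n^{(p)}(L)$ is a homogeneous Laurent polynomial of degree $p$ in
$h_1,\dots,h_n$.
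An invariant is of {\em type $d$} if it is zero whenever there are more than
$d$ double points.
The {\em chord diagram} of a singular link consists of its parametrising
circles, with a chord joining the two preimages of each double point.
Every chord diagram arises in this way.

By a {\em system} we mean a finite list of equations
$v_e=\sum_f\gamma_{ef}v_f$, one for each unknown $v_e$.
Its {\em determinant} is $\det(\delta_{ef}-\gamma_{ef})$.
One step of Gaussian elimination gives the following rule.
\begin{itemize}
\item[(E)]
If $\gamma_{ee}\ne1$, then solving the equation of $v_e$ for $v_e$ and
substituting into the others gives a smaller system, whose determinant is the
old one divided by $1-\gamma_{ee}$.
\end{itemize}

Suppose that a chord diagram has a base point $*$, away from the chords, and
that each chord carries a $2\times2$ matrix $G$.
Cut the circles at the ends of the chords, at $*$, and at finitely many
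auxiliary points, so that every circle is cut at least once.
Give each of the resulting {\em edges} an unknown, and read its equation at its
starting point:
\begin{equation*}
  \binom{u'}{v'}=G\binom{u}{v}\ \text{ at a chord},\qquad
  u'=0\ \text{ at $*$},\qquad
  u'=u\ \text{ at an auxiliary point}.
\end{equation*}
Here $u$ and $u'$ belong to the incoming and outgoing edges of one strand, and
$v$ and $v'$ to those of the other.
We write $\Delta$ for the determinant of this system.
By (E) it does not depend on the auxiliary points.
In particular, a chord which carries the identity matrix may be erased.

\section{Double points as collisions}
In this section we find the leading term of \eqref{eq:expansion} for a singular
link.
A Laurent polynomial is determined by its values at positive numbers, so in the
proofs we may take $h_1,\dots,h_n$ to be positive.

\begin{definition}
The {\em weight} of a chord joining strands labelled $i$ and $j$ is
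$a=(h_i+h_j)/2$, and its {\em collision} is the linear map
\begin{equation}\label{eq:collision}
  u'=u+\frac{h_j}{a}(v-u),\qquad v'=v+\frac{h_i}{a}(u-v).
\end{equation}
For a chord diagram $D$ with base point $*$, let $\Delta(D,*)$ be the
determinant obtained when every chord carries its collision.
Let $a(D)$ be the product of the weights, and $h_*$ the variable of the circle
containing $*$.
\end{definition}

The map \eqref{eq:collision} describes an elastic collision of masses $h_i,h_j$
with velocities $u,v$.
It preserves the momentum $h_iu+h_jv$ and changes the sign of $u-v$.
Thus it is an involution of determinant $-1$, and it fixes $(1,1)$.
It equals $1-J/a$, where $J$ is the Jordan--Pochhammer matrix of the
infinitesimal Gassner representation (see \cite{KM}).

\begin{lemma}\label{lem:limit}
Let $L$ be a singular link with $d$ double points and chord diagram $D$.
Then $\nabla_n^{(p)}(L)=0$ for $p<d-1$, and for every base point $*$
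\begin{equation}\label{eq:formula}
  \nabla_n^{(d-1)}(L)=h_*^{-1}a(D)\Delta(D,*).
\end{equation}
In particular $\nabla_n^{(p)}$ is of type $p+1$.
\end{lemma}

\begin{proof}
First consider an ordinary link diagram.
Conjugate the Fox matrix by the diagonal matrix which has the entry $t_g-1$ at
each arc labelled $g$; this does not change $\det M$.
Then divide the row of each positive crossing by its upper variable $t_i$.
The row \eqref{eq:fox} becomes
$x_p-x_r-(1-t_i^{-\varepsilon_p})(x_q-x_r)$.
Cutting the arcs at the overpasses as well, which is allowed by (E), we get
\begin{equation}\label{eq:edges}
  \nabla_n=\frac{U\,\Delta}{t_*-1}\prod_{p=2}^{m}t_{o(p)}^{\varepsilon_p/2}.
\end{equation}
Here the base point is the underpass of $c_1$, and each $c_p$ with $p\ge2$ is
a chord carrying the map
\begin{equation}\label{eq:crossing}
  u'=u,\qquad v'=v+\bigl(1-t_{o(p)}^{-\varepsilon_p}\bigr)(u-v),
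\end{equation}
with $u$ on the upper strand.

Now put $t_g=e^{sh_g}$ with $s>0$, and take a connected diagram of the singular
link $L$.
Add a curl to every component, and arrange that the crossing of one of these
curls is $c_1$, with its underpass at $*$.
Then \eqref{eq:edges} applies to all the resolutions of $L$, with the same
edges and the same $U$ and $t_*$.

At a double point, let $u$ belong to the strand which is on top in the positive
resolution.
Let $i$ be its label and $j$ the label of the other strand.
The two resolutions contribute to \eqref{eq:edges} the factors
$\lambda_+=t_i^{1/2}$ and $\lambda_-=t_j^{-1/2}$ and the matrices
\begin{equation*}
  G_+=\begin{pmatrix}1&0\\1-t_i^{-1}&t_i^{-1}\end{pmatrix},\qquad
  G_-=\begin{pmatrix}t_j&1-t_j\\0&1\end{pmatrix}.
\end{equation*}
Both matrices fix $(1,1)$, so their difference has rank at most one.
Hence, whatever the other chords carry, $\Delta$ is an affine function on the
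line through $G_+$ and $G_-$.
Therefore
\begin{equation*}
  \lambda_+\Delta(G_+)-\lambda_-\Delta(G_-)=(\lambda_+-\lambda_-)\Delta(G),
  \qquad
  G=\frac{\lambda_+G_+-\lambda_-G_-}{\lambda_+-\lambda_-}.
\end{equation*}
We apply this to the double points one after another.
It follows that \eqref{eq:edges} holds for $L$ itself, if each double point
contributes the factor $\lambda_+-\lambda_-$ and the map $G$, which is
\begin{equation}\label{eq:double}
  u'=u+\frac{t_j^{1/2}-t_j^{-1/2}}{\lambda_+-\lambda_-}(v-u),\qquad
  v'=v+\frac{t_i^{1/2}-t_i^{-1/2}}{\lambda_+-\lambda_-}(u-v).
\end{equation}

Let $s$ tend to $0$.
Then $(\lambda_+-\lambda_-)/s$ tends to the weight $a$, and \eqref{eq:double}
tends to the collision \eqref{eq:collision}.
At an ordinary crossing the factor tends to $1$ and \eqref{eq:crossing} tends
to the identity, so its chord may be erased.
Finally $U\to1$ and $(t_*-1)/s\to h_*$.
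So $s^{1-d}\nabla_n(L)$ tends to the right side of \eqref{eq:formula}, and
comparison with \eqref{eq:expansion} proves the lemma.
\end{proof}

\section{The weight system}
In this section we verify the axioms and show that they suffice.

\begin{definition}[\cite{HM}]
If $D$ has $d$ chords, then $W_n(D)=\nabla_n^{(d-1)}(L)$, where $L$ is any
singular link with chord diagram $D$.
\end{definition}

By Lemma~\ref{lem:limit} this is well defined and equals
$h_*^{-1}a(D)\Delta(D,*)$, wherever we put the base point.
We name four pictures on three strands:
\begin{equation*}
  I=\three{},\quad A=\three{\chord{0}{1}},\quad
  B=\three{\chord{1}{2}},\quad C=\three{\chord{0}{2}}.
\end{equation*}
A product $XY$ means $X$ placed above $Y$.
As usual, the diagrams in one formula agree outside the part which is shown.

\begin{proposition}\label{prop:axioms}
For all labels $i,j,k$, distinct or not, we have
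\begin{equation}\label{ax:swap}
  W_n\Bigl(\cd{\strand{0}{i}\strand{1}{i}\chord{0}{1}}\Bigr)
  =h_iW_n\Bigl(\cd{\swap}\Bigr),
\end{equation}
\begin{multline}\label{ax:five}
  4h_j\{W_n(BC)-W_n(CA)\}+2(h_i-h_k)\{W_n(AB)+W_n(BA)\}\\
  +(h_k-h_i)(h_ih_k+h_j^2)W_n(I)=0,
\end{multline}
\begin{equation}\label{ax:leaf}
  W_n\Bigl(\cd{\strand{0}{i}\chord{0}{1}\ring{1.5}{j}}\Bigr)
  =h_iW_n\Bigl(\cd{\strand{0}{i}}\Bigr),
\end{equation}
\begin{equation}\label{ax:circle}
  W_n(O_i)=h_i^{-1},
\end{equation}
\begin{equation}\label{ax:split}
  W_n(D\sqcup O_i)=0\quad\text{for every nonempty $D$}.
\end{equation}
In \eqref{ax:swap} a chord is erased and its two strands are reconnected.
In \eqref{ax:leaf} a circle with exactly one chord end is erased together with
that chord.
The symbol $O_i$ denotes a circle labelled $i$ without chords.
\end{proposition}

\begin{proof}
(Proof of \eqref{ax:swap})
The weight of the chord is $h_i$, and its collision is $u'=v$, $v'=u$.
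These are the equations of two auxiliary points on the reconnected strands.

(Proof of \eqref{ax:leaf})
Put the base point off the small circle, and let that circle be a single edge.
Its equation is $v=v+(h_i/a)(u-v)$.
Eliminating $v$ by (E) gives $v=u$, hence $u'=u$, and takes a factor $h_i/a$
out of the determinant.
Multiplied by the weight $a$, this factor is $h_i$.

(Proof of \eqref{ax:circle} and \eqref{ax:split})
The system of $O_i$ is $v=0$, with determinant $1$.
In $D\sqcup O_i$ put the base point on $D$.
The equation on $O_i$ is then $v=v$, which gives a zero row.

(Proof of \eqref{ax:five})
The chords $A,B,C$ have the weights
\begin{equation*}
  a=\frac{h_i+h_j}2,\qquad b=\frac{h_j+h_k}2,\qquad c=\frac{h_i+h_k}2,
\end{equation*}
whose sum is $\sigma=h_i+h_j+h_k$.
Write $\RR^3=\RR(1,1,1)\oplus P$, where $P$ is the plane
$h_iu_1+h_ju_2+h_ku_3=0$.
The three collisions fix $(1,1,1)$ and act on $P$ as reflections.
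Let $\hat A,\hat B,\hat C\in\operatorname{End}(P)$ be these reflections
multiplied by $a,b,c$ respectively.
Then
\begin{equation}\label{eq:key}
  \hat A^2=a^2,\qquad\hat B^2=b^2,\qquad\hat C^2=c^2,\qquad
  \hat A+\hat B+\hat C=0.
\end{equation}
Indeed, for $\mathbf u\in P$ the first coordinate of
$(\hat A+\hat B+\hat C)\mathbf u$ is
$\sigma u_1+h_j(u_2-u_1)+h_k(u_3-u_1)=0$, and the other two vanish by symmetry.
Substituting $\hat C=-\hat A-\hat B$, we find
\begin{equation}\label{eq:scalars}
  \hat B\hat C-\hat C\hat A=a^2-b^2,\qquad
  \hat A\hat B+\hat B\hat A=c^2-a^2-b^2.
\end{equation}

Put the base point outside the picture, and cut the three strands at its bottom
and at its top.
Eliminate the edges inside the picture from the bottom upwards; by (E) this
leaves the determinant unchanged.
The picture now enters the system only through three equations
$\mathbf u'=Q\mathbf u$, where $Q$ is the product of its collisions.
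In the three rows of $\mathbf u'$ and the three columns of $\mathbf u$, change
to a basis adapted to $\RR(1,1,1)\oplus P$.
Then $\Delta$ is the determinant of a fixed matrix with $Q|_P$ subtracted from
one $2\times2$ block.
It is therefore the sum of a constant, a linear function of $Q|_P$, and a
constant multiple of $\det Q|_P$.
But $\det Q|_P=1$ when the picture has no chord or two chords, so for these
pictures $\Delta$ is an {\em affine} function of $Q|_P$.
Restoring the weights, we obtain a linear function $\ell$ on
$\operatorname{End}(P)$ such that
\begin{equation}\label{eq:affine}
  W_n(XY)=xy\,W_n(I)+\ell(\hat X\hat Y-xy)
\end{equation}
for all $X,Y\in\{A,B,C\}$, where $x$ and $y$ are their weights.
By \eqref{eq:scalars} and $a+b-c=h_j$,
\begin{align*}
  W_n(BC)-W_n(CA)&=(a-b)\{\sigma\ell(1)-c\,W_n(I)\},\\
  W_n(AB)+W_n(BA)&=2ab\,W_n(I)-h_j\sigma\ell(1).
\end{align*}
Multiply the first line by $4h_j$ and the second by $4(a-b)=2(h_i-h_k)$, and
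add.
The terms with $\ell(1)$ cancel.
The coefficient of $W_n(I)$ on the right is
\begin{equation*}
  (h_i-h_k)(4ab-2h_jc)=(h_i-h_k)(h_ih_k+h_j^2),
\end{equation*}
and this gives \eqref{ax:five}.
\end{proof}

\begin{remark}
Since a collision is an involution, two consecutive parallel chords may be
erased at the cost of a factor $((h_i+h_j)/2)^2$.
This explains the analogue of Conway's second identity in
\cite[Corollary~4.4]{HM}.
\end{remark}

We can now finish the proof of H.~Murakami's theorem \cite[Theorem~4.5]{HM}.

\begin{theorem}\label{thm:main}
The axioms \eqref{ax:swap}--\eqref{ax:split} compute $W_n(D)$ in finitely many
steps for every labelled chord diagram $D$.
In particular they characterise $W_n$ among the functions from labelled chord
diagrams to ${\mathbb C}(h_1,\dots,h_n)$.
\end{theorem}

\begin{proof}
Let $d$ be the number of chords of $D$.
Let $K$ be a circle with the fewest chord ends, and $e$ the number of these
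ends.
We use induction on $(d,e)$ in the lexicographic order.

If $e=0$, then \eqref{ax:circle} or \eqref{ax:split} gives the value.
If $e=1$, then \eqref{ax:leaf} lowers $d$.
If some chord has both ends on $K$, then \eqref{ax:swap} lowers $d$.

In the remaining case take two consecutive chord ends on $K$.
Their chords form the picture $CA$, with the first strand on $K$ and the other
two strands off $K$.
We solve \eqref{ax:five} for $W_n(CA)$, dividing by $4h_j$.
The diagram $I$ has $d-2$ chords, while $BC$, $AB$ and $BA$ have $d$ chords and
only $e-1$ ends on $K$.
The induction hypothesis applies to all four.
\end{proof}

\begin{remark}
The induction in \cite{HM} is on the number of circles.
We count chords instead, because removing a chord with both ends on $K$ by
\eqref{ax:swap} creates a new circle.
\end{remark}

\section{A problem of H.~Murakami}
In \cite[Problem~5.1]{HM} H.~Murakami asked for a proof that $W_n$ is well
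defined which does not pass through the potential function.
Collisions give one.
Take $h_*^{-1}a(D)\Delta(D,*)$ as the definition of $W_n(D)$.
The arguments of Section~4 then need only the following fact, whose proof is
the usual cofactor argument for Alexander matrices.

\begin{proposition}
The number $h_*^{-1}\Delta(D,*)$ does not depend on the base point.
\end{proposition}

\begin{proof}
Given two possible base points, treat both as auxiliary points, and let
$N=(\delta_{ef}-\gamma_{ef})$ be the matrix of the resulting system without
base point.
Let $\mathbf 1$ be the column of ones, and $\mathbf h$ the row which has the
entry $h_g$ at each edge labelled $g$.
Collisions fix equal velocities and preserve momentum, so $N\mathbf 1=0$ and
$\mathbf hN=0$.
Hence the adjugate of $N$ is $\omega\,\mathbf 1\mathbf h$ for some number
$\omega$, which is zero if $N$ has corank greater than one.
For either base point, $\Delta(D,*)$ is the diagonal cofactor of $N$ at the
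edge starting at $*$.
It is therefore equal to $\omega h_*$.
\end{proof}

The function so defined is a weight system.
The 4-term relation $W_n(AC)-W_n(CA)=W_n(CB)-W_n(BC)$ follows from
\eqref{eq:affine}, because $\hat A+\hat B=-\hat C$ commutes with $\hat C$.
A diagram with an isolated chord has the value zero by \eqref{ax:swap} and
\eqref{ax:split}, as noted in \cite{HM}.

\end{document}
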